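\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\V}{\mathbf{V}}

\begin{document}
\title[A sharp condition for second-order regularity]{A sharp condition on the exponent for global second-order regularity in parabolic equations with variable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper concerns the Cauchy--Dirichlet problem for the equation
\[
u_t-\dv\left(|\nabla u|^{p(x,t)-2}\nabla u\right)=f(x,t)+F(x,t,u,\nabla u)
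\]
in $Q_T=\Omega\times(0,T)$, where the bounded domain $\Omega\subset\mathbb{R}^N$, $N\geq2$, is convex or of class $C^2$. The exponent $p>1$ is continuous, and $\nabla p(\cdot,t)$ is bounded in $L^d(\Omega)$ for some $d>N$. It need not be differentiable in time. We prove that if
\[
p(x,t+h)-p(x,t)\leq \frac{H}{\ln(\ee+1/h)}\left(p(x,t)-\frac{2N}{N+2}\right)_+\qquad\text{for $h>0$},
\]
then for $f\in L^2(Q_T)$ and initial data of finite energy there is a solution with bounded energy and
\[
u_t\in L^2(Q_T),\qquad |\nabla u|^{p-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N,\qquad |\nabla u|^{2(p-1)+\frac{2p}{N}}\in L^1(Q_T).
\]
The condition on $p$ is also necessary for the corresponding estimates to hold uniformly in the initial instant. If $N\geq3$ and $p=p_0+t$, then $u_t\in L^2(Q_T)$ for all such data if and only if $p_0>\frac{2N}{N+2}$. The order of integrability of the gradient and the restriction $d>N$ are sharp as well.
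\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb{R}^N$, $N\geq2$, be a bounded domain, $Q_T=\Omega\times(0,T)$, and $z=(x,t)$. We study the problem
\begin{equation}\label{eq:main}
\begin{split}
&u_t-\dv\cF(z,\nabla u)=f(z)+F(z,u,\nabla u)\quad\text{in $Q_T$},\qquad \cF(z,\xi)=|\xi|^{p(z)-2}\xi,\\
&\text{$u=0$ on $\partial\Omega\times(0,T)$},\qquad \text{$u(\cdot,0)=u_0$ in $\Omega$},
\end{split}
\end{equation}
with $f\in L^2(Q_T)$ and $u_0$ of finite energy. Our aim is to determine the exponents $p$ for which
\begin{equation}\label{eq:MR}
u_t\in L^2(Q_T),\qquad |\nabla u|^{p(z)}\in L^\infty(0,T;L^1(\Omega)),\qquad \cF(z,\nabla u)\in L^2(0,T;W^{1,2}(\Omega))^N .
\end{equation}

For every constant $p>1$, properties \eqref{eq:MR} were established by Cianchi and Maz'ya \cite{CM20}, on the basis of their elliptic estimates \cite{CM18}. The variable exponent case is due to Arora and Shmarev \cite{AS24}. They assume that $p$ is Lipschitz in $(x,t)$ and $\min p>\frac{2(N+1)}{N+2}$, and obtain \eqref{eq:MR} together with
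\begin{equation}\label{eq:old}
|\nabla u|^{2(p(z)-1)+r}\in L^1(Q_T),\qquad 0<r<\frac{4}{N+2}.
\end{equation}
(The space for the flux is written $W^{1,2}(Q_T)$ in \cite{AS24}; the derivatives estimated there are the spatial ones.)

Other global second-order estimates are available for $\min p>\frac{2N}{N+2}$ if the data are better. The papers \cite{AS21,AS23} take $f\in L^2(0,T;W_0^{1,2}(\Omega))$, while \cite{AS25b} takes $f\in L^\sigma(Q_T)$, $\sigma>2$, and $\nabla u_0\in L^r(\Omega)$, $r\geq\max\{2,\max p\}$. Calder\'on--Zygmund type extensions of \cite{AS24}, the latest of them for double-phase fluxes, are given in \cite{AS25a,AS26} under the restriction $\min p>\frac{2(N+1)}{N+2}$. In all these works $p$ is Lipschitz in space and time. For H\"older exponents and more regular data, fractional differentiability is proved in \cite{BM}. Weak solutions exist under much milder assumptions \cite{DNR}, even with no continuity of $p$ in time \cite{BGS}.

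Set
\[
p_*=\frac{2N}{N+2},\qquad \theta(z)=(p(z)-p_*)_+ .
\]
We show that the relevant condition is the following one: there is a constant $H$ such that
\begin{equation}\label{eq:H}\tag{H}
p(x,t_2)-p(x,t_1)\leq\frac{H\,\theta(x,t_1)}{\ln\left(\ee+\frac{1}{t_2-t_1}\right)}\qquad\text{for all $x\in\overline\Omega$, $0\leq t_1<t_2\leq T$}.
\end{equation}
It places no restriction on the decrease of $p$. It allows an increase with a logarithmic modulus above $p_*$, and no increase at or below $p_*$. In particular, \eqref{eq:H} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\min p>p_*$ and $p$ is log-H\"older continuous in $t$, uniformly in $x$ (for $N=2$ this is the whole range $\min p>1$);
\item[(b)] $p$ is independent of $t$, or nonincreasing in $t$, with any $\min p>1$;
\item[(c)] $p$ is Lipschitz and $p_t\leq C\theta$ a.e., with any $\min p>1$.
\end{itemize}

For convex or $C^2$ domains, and for continuous $p>1$ with $\nabla p(\cdot,t)$ bounded in $L^d(\Omega)$, $d>N$, the results are as follows.
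\begin{itemize}
\item Condition \eqref{eq:H} implies \eqref{eq:MR}. It also implies \eqref{eq:old} with $r=2p(z)/N$, which exceeds $\frac4{N+2}$ wherever $p>p_*$.
\item Condition \eqref{eq:H} is necessary for the estimates behind \eqref{eq:MR} to hold uniformly in the initial instant.
\item If \eqref{eq:H} fails in the mean at $t=0$, then $u_t\in L^2(Q_T)$ fails for some fixed $u_0$, with $f=F=0$. For $N\geq3$ this happens for $p=p_0+t$ with any $p_0\in(1,p_*]$.
\item The order of integrability cannot be raised, and $d=N$ is not admissible.
\end{itemize}
For constant $p$, the order $2(p-1)+2p/N$ already follows from \cite{CM20} and the parabolic Sobolev inequality; see \cite{ABDM} for sharp Calder\'on--Zygmund estimates in that case. We do not claim that the pointwise condition \eqref{eq:H} is necessary when the initial instant is fixed. In that setting we prove necessity only for its averaged form at $t=0$.

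The usual proof of \eqref{eq:MR} multiplies the equation by $\dv\cF(z,\nabla u)$, which produces the derivative $p_t$. We multiply instead by the divergence of another field. This field is comparable with $\cF$, but its exponent is smoothed on a scale that depends on $|\nabla u|$. Its potential is equivalent to the energy, and \eqref{eq:H} is what is needed to control the growth of this potential in time.

Several tools are borrowed. The use of Green's formula \cite{Grisvard} for the flux, and of a uniformly elliptic regularization, follows \cite{CM18,CM20,AS24}. The idea of testing with a second quasilinear operator appears in \cite{AS25a}, where that operator is an $r$-Laplacian with constant $r$. The Galerkin scheme of Section \ref{sec:reg} is that of \cite{AS21}. Matrix inequalities akin to \eqref{eq:matrix} are used in \cite{GM}.

\section{Function spaces, assumptions, and main results}

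\subsection{Assumptions}
Throughout the paper $\Omega$ is convex or $\partial\Omega\in C^2$, and
\begin{equation}\label{eq:p}
\begin{split}
&p\in C^0(\overline Q_T),\qquad 1<p^-\leq p(z)\leq p^+<\infty,\\
&\|\nabla p(\cdot,t)\|_{d,\Omega}\leq L\quad\text{for all $t\in[0,T]$, with some $d\in(N,\infty)$}.
\end{split}
\end{equation}
Here $\|\cdot\|_{r,\Omega}$ is the norm of $L^r(\Omega)$. By Morrey's inequality,
\begin{equation}\label{eq:Morrey}
|p(x,t)-p(y,t)|\leq C|x-y|^\alpha,\qquad\alpha=1-N/d.
\end{equation}
The source $F$ is a Carath\'eodory function such that
\begin{equation}\label{eq:F}
|F(z,v,\xi)|\leq K_F\left(1+|v|+|v|^{q-1}+|\xi|^{q-1}\right)\qquad\text{with a constant $q\in(1,p^-)$}.
\end{equation}
All sources admitted in \cite{AS24} satisfy \eqref{eq:F}.

\subsection{Function spaces}
We write $\|\cdot\|_{p(\cdot,t),\Omega}$ for the Luxemburg norm of $L^{p(\cdot,t)}(\Omega)$, see \cite{DHHR}, and set
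\[
\begin{split}
&\V_t=\left\{v\in L^2(\Omega)\cap W^{1,1}_0(\Omega):\ |\nabla v|^{p(\cdot,t)}\in L^1(\Omega)\right\},\qquad\|v\|_{\V_t}=\|v\|_{2,\Omega}+\|\nabla v\|_{p(\cdot,t),\Omega},\\
&\mathbf W(Q_T)=\left\{u\in L^2(Q_T):\ u(t)\in\V_t\text{ for a.e. $t$},\ |\nabla u|^{p(z)}\in L^1(Q_T)\right\}.
\end{split}
\]
Each $\V_t$ is a Banach space. Since $p(\cdot,t)$ is H\"older continuous and $\partial\Omega$ is Lipschitz, $C_0^\infty(\Omega)$ is dense in $W_0^{1,p(\cdot,t)}(\Omega)$ \cite[Ch.~11]{DHHR}. By truncation it is dense in $\V_t$.

\begin{definition}
A strong solution of \eqref{eq:main} is a function $u\in\mathbf W(Q_T)\cap C^0([0,T];L^2(\Omega))$ such that $u(0)=u_0$, the functions $u_t$ and $F(z,u,\nabla u)$ belong to $L^2(Q_T)$, and
\begin{equation}\label{eq:def}
\int_{Q_T}\left(u_t\phi+\cF(z,\nabla u)\cdot\nabla\phi\right)dz=\int_{Q_T}\left(f+F(z,u,\nabla u)\right)\phi\,dz\qquad\forall\phi\in\mathbf W(Q_T).
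\end{equation}
\end{definition}

If $F=0$, monotonicity of $\cF$ shows that two strong solutions with the same $f$ satisfy
\begin{equation}\label{eq:contr}
\|u(t)-\tilde u(t)\|_{2,\Omega}\leq\|u(0)-\tilde u(0)\|_{2,\Omega}.
\end{equation}
In particular, the strong solution is then unique.

\textbf{Notation.} We put
\[
\underline p=\min\{2,p^-\},\qquad\overline p=\max\{2,p^+\},\qquad p^\sharp=\max\left\{p,\ 2(p-1)+\frac{2p}N\right\}.
\]
The conjugate of an exponent $r$ is $r'$, and $DX$ is the spatial Jacobian matrix of a field $X$. By \textbf{data} we mean $N,\Omega,T,p^\pm,d,L,H,q,K_F$. Unless stated otherwise, $c$ and $C$ are positive constants determined by \textbf{data}, and $C_\delta$ depends also on $\delta$.

\subsection{Main results}

\begin{theorem}\label{th:exist}
Assume \eqref{eq:p}, \eqref{eq:F} and \eqref{eq:H}. For all $f\in L^2(Q_T)$ and $u_0\in\V_0$, problem \eqref{eq:main} has a strong solution such that
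\begin{equation}\label{eq:est}
\sup_{(0,T)}\|u\|_{2,\Omega}+\esssup_{(0,T)}\int_\Omega|\nabla u|^{p(z)}\,dx+\|u_t\|_{2,Q_T}\leq M,
\end{equation}
\begin{equation}\label{eq:high}
\int_{Q_T}|\nabla u|^{p^\sharp(z)}\,dz\leq M.
\end{equation}
The constant $M$ depends only on \textbf{data} and on upper bounds for $\|f\|_{2,Q_T}$ and $\|u_0\|_{\V_0}$.
\end{theorem}

\begin{theorem}\label{th:flux}
The solution of Theorem \ref{th:exist} satisfies, with a constant of the same kind,
\[
\left\||\nabla u|^{p(z)-2}\nabla u\right\|_{L^2(0,T;W^{1,2}(\Omega))}\leq M.
\]
\end{theorem}

\begin{theorem}\label{th:iff}
Under assumption \eqref{eq:p}, condition \eqref{eq:H} is equivalent to the following property. There is $K>0$ such that, for every $t_0\in[0,T)$ and every $v_0\in C_0^\infty(\Omega)$ with $\|v_0\|_{\V_{t_0}}\leq1$, the problem in $\Omega\times(t_0,T)$ with $f=F=0$ and $u(t_0)=v_0$ has a strong solution satisfying
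\begin{equation}\label{eq:K}
\|u_t\|_{2,\Omega\times(t_0,T)}+\esssup_{(t_0,T)}\|\nabla u\|_{p(\cdot,t),\Omega}\leq K.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:single}
Assume \eqref{eq:p}, and suppose that problem \eqref{eq:main} with $f=F=0$ has a strong solution for every $u_0\in\V_0$. Then there are $H_0,h_0>0$ such that
\begin{equation}\label{eq:mean}
\frac1h\int_0^h\left(p(x,t)-p(x,0)\right)_+dt\leq\frac{H_0\,\theta(x,0)}{\ln(\ee+1/h)}\qquad\text{for all $x\in\overline\Omega$, $0<h\leq h_0$}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:mean} is false for $p=p_0+t$ with $1<p_0\leq p_*$. It is also false for $p=2+(\ln(\ee+1/t))^{-\sigma}$ with $0<\sigma<1$. For these exponents some $u_0\in\V_0$ admits no strong solution. A weak solution with this datum cannot have its flux in $L^2(0,T;W^{1,2}(\Omega))^N$, since it would then be strong. Thus neither the threshold $p_*$ nor the logarithmic modulus can be relaxed, even for a single Cauchy--Dirichlet problem.

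\begin{theorem}\label{th:sharp}
Let $F=0$.
\begin{itemize}
\item[(i)] Let $p>1$ be constant, and let $\Theta:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is $f\in L^2(Q_T)$ such that the strong solution with $u_0=0$ satisfies $|\nabla u|^{p^\sharp}\Theta(|\nabla u|)\notin L^1(Q_T)$.
\item[(ii)] There are a time-independent exponent $p\in W^{1,N}(\Omega)\cap C^0(\overline\Omega)$ with values in $[\frac32,\frac52]$, and data $u_0\in\V_0$, $f\in L^2(Q_T)$, for which the strong solution exists and $\cF(z,\nabla u)\notin L^2(0,T;W^{1,2}(\Omega))^N$.
\end{itemize}
\end{theorem}

\subsection{Organization of the work}
In Section \ref{sec:reg} we solve a uniformly parabolic approximation of \eqref{eq:main}. The test field is built in Section \ref{sec:flux}; this is the only step of the existence proof that uses \eqref{eq:H}. Section \ref{sec:apriori} contains the uniform estimates, and Section \ref{sec:limit} the proofs of Theorems \ref{th:exist} and \ref{th:flux}. Theorems \ref{th:iff}--\ref{th:sharp} are proved in Section \ref{sec:sharp}.

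\section{Regularized problem}\label{sec:reg}

\subsection{The domains}
If $\partial\Omega\in C^2$, put $\Omega_m=\Omega$. Otherwise, let $\Omega_m\uparrow\Omega$ be smooth convex domains \cite{Blocki}. They contain a fixed ball and lie in $\Omega$, so the Sobolev and Gagliardo--Nirenberg inequalities hold in $\Omega_m$ with constants independent of $m$. In Sections \ref{sec:reg}--\ref{sec:apriori}, $\omega$ denotes any of these domains and $\|X\|_{1,2}$ is the norm of $W^{1,2}(\omega)$.

Let $X,Y\in W^{1,2}(\omega)^N$ have traces normal to $\partial\omega$. By \cite[Th.~3.1.1.1]{Grisvard} and polarization,
\[
\int_\omega\dv X\dv Y\,dx=\int_\omega\tr(DX\,DY)\,dx+\int_{\partial\omega}\mathcal H\,X\cdot Y\,dS,
\]
where $\mathcal H$ is the sum of the principal curvatures, nonnegative for convex $\omega$. Suppose that $Y=gX$ with $0<g\leq g^+$. The boundary term is then nonnegative in the convex case, and in the $C^2$ case it is bounded by the trace inequality. Hence, for every $\delta>0$,
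\begin{equation}\label{eq:Green}
\int_\omega\dv X\dv Y\,dx\geq\int_\omega\tr(DX\,DY)\,dx-\delta\|DX\|_{2,\omega}^2-C(\delta,g^+,\Omega)\|X\|_{2,\omega}^2 .
\end{equation}

\begin{lemma}\label{le:interp}
There is $\eta>0$, depending on \textbf{data}, such that for all $t\in[0,T]$, $\delta>0$ and $X\in W^{1,2}(\omega)^N$
\[
\left\|(1+|\nabla p(\cdot,t)|)(1+|X|)^{1+\eta}\right\|_{2,\omega}^2\leq\delta\|X\|_{1,2}^2+C_\delta\left(1+\|X\|_{1,\omega}\right)^{2\overline p'}.
\]
The same holds with $\Omega$ in place of $\omega$.
\end{lemma}

\begin{proof}
Since $d>N$, we can fix $r$ with $\frac{2d}{d-2}<r<\frac{2N}{N-2}$, the last bound being infinite if $N=2$. For small $\eta$, H\"older's inequality bounds the left-hand side by $C(1+\|X\|_{r,\omega})^{2+2\eta}$. Moreover, $\|X\|_{r,\omega}\leq C\|X\|_{1,2}^\vartheta\|X\|_{1,\omega}^{1-\vartheta}$ with some $\vartheta\in(0,1)$. Young's inequality gives the assertion with the power
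\[
\frac{2(1+\eta)(1-\vartheta)}{1-\vartheta(1+\eta)}
\]
in place of $2\overline p'$. This power tends to $2<2\overline p'$ as $\eta\to0$.
\end{proof}

\subsection{Properties of the regularized flux}
For $\epsilon\in(0,1)$ and $s\geq0$ set
\[
\mu(s)=\left(\frac{\epsilon^2+s^2}{1+\epsilon^2s^2}\right)^{\frac12},\qquad\kappa(s)=\frac{s\mu'(s)}{\mu(s)},\qquad[s]=\min\left\{s,\frac1\epsilon\right\}.
\]
Direct computation gives $\epsilon\leq\mu\leq1/\epsilon$, $0\leq\kappa\leq1$, and
\begin{equation}\label{eq:mu}
s\leq\mu\leq1\quad\text{if $s\leq1$},\qquad\max\left\{1,[s]/\sqrt2\right\}\leq\mu\leq s\quad\text{if $s\geq1$}.
\end{equation}
With $s=|\xi|$ and $\mu=\mu(s)$, we define the flux and the energy density
\[
\cF_\epsilon(z,\xi)=\mu^{p(z)-2}\xi,\qquad\cE_\epsilon(z,\xi)=\mu^{p(z)-2}s^2=s|\cF_\epsilon|.
\]
By \eqref{eq:mu},
\begin{equation}\label{eq:Fbounds}
|\cF_\epsilon|\leq\mu^{p-1}\leq1\quad\text{if $s\leq1$},\qquad\max\{\mu^{p-1},s^{\underline p-1}\}\leq|\cF_\epsilon|\leq s^{\overline p-1}\quad\text{if $s\geq1$}.
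\end{equation}
Consequently,
\begin{equation}\label{eq:coerc}
s^{\underline p}+|\cF_\epsilon|^{\overline p'}\leq2+2\cE_\epsilon .
\end{equation}
For each $z$, $\cF_\epsilon(z,\cdot)\to\cF(z,\cdot)$ locally uniformly as $\epsilon\to0$.

Let $v\in W^{2,2}(\omega)\cap W_0^{1,2}(\omega)$ and fix $t$. As $d>N$, we have $|\nabla p||\nabla v|\in L^2(\omega)$. By the chain rule, $X=\cF_\epsilon(z,\nabla v)$ belongs to $W^{1,2}(\omega)^N$ and
\begin{equation}\label{eq:DX}
DX=\mu^{p-2}A\,D^2v+\ln\mu\;X\otimes\nabla p,\qquad A=I+(p-2)\kappa\,\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}.
\end{equation}
Here $A=I$ where $\nabla v=0$. The eigenvalues of $A$ lie in $[\underline p-1,\overline p-1]$. The traces of $\nabla v$ and $X$ are normal to $\partial\omega$.

\subsection{Solvability}
Let $F_\epsilon$ be the truncation of $F$ at the levels $\pm\epsilon^{1-q}$. Given $v_0\in C_0^\infty(\omega)$, consider the problem
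\begin{equation}\label{eq:regul}
u_t-\dv\cF_\epsilon(z,\nabla u)=f+F_\epsilon(z,u,\nabla u)\quad\text{a.e. in $\omega\times(0,T)$},\qquad u(0)=v_0,
\end{equation}
in the space
\[
\mathcal X=L^2\left(0,T;W^{2,2}(\omega)\cap W^{1,2}_0(\omega)\right)\cap W^{1,2}(0,T;L^2(\omega))\subset C^0([0,T];W^{1,2}_0(\omega)).
\]

\begin{lemma}\label{le:Gal}
Problem \eqref{eq:regul} has a solution $u\in\mathcal X$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\epsilon$. For $v\in W^{2,2}(\omega)\cap W_0^{1,2}(\omega)$ and any $\delta>0$,
\[
\||\nabla p||\nabla v|\|_{2,\omega}\leq L\|\nabla v\|_{\frac{2d}{d-2},\omega}\leq\delta\|D^2v\|_{2,\omega}+C_\delta\|\nabla v\|_{2,\omega}.
\]
Combining this with \eqref{eq:DX}, and with \eqref{eq:Green} for the fields $\nabla v$ and $\cF_\epsilon(z,\nabla v)$, we get
\[
\int_\omega\Delta v\,\dv\cF_\epsilon(z,\nabla v)\,dx\geq c\|D^2v\|_{2,\omega}^2-C\|\nabla v\|_{2,\omega}^2,\qquad\|\dv\cF_\epsilon(z,\nabla v)\|_{2,\omega}\leq C\|v\|_{W^{2,2}(\omega)}.
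\]
Let $u_n$ be the Galerkin approximations in the basis of Dirichlet eigenfunctions of the Laplacian in $\omega$. They solve Carath\'eodory systems of linear growth, so they exist on $[0,T]$. Testing with $-\Delta u_n$ and using Gronwall's lemma, we bound $u_n$ in $L^2(0,T;W^{2,2}(\omega))$. Testing with $\partial_tu_n$, we then bound $u_n$ in $\mathcal X$. By the Aubin--Lions lemma, a subsequence converges weakly in $\mathcal X$ and strongly in $L^2(0,T;W_0^{1,2}(\omega))$. Since $\cF_\epsilon$ is Lipschitz in $\xi$ and $F_\epsilon$ is a bounded Carath\'eodory function, the limit solves \eqref{eq:regul}.
\end{proof}

\section{Inequalities for the regularized flux}\label{sec:flux}
In Sections \ref{sec:flux}--\ref{sec:limit} we assume \eqref{eq:H}.

\subsection{Smoothing of the exponent}
We look for a differentiable substitute for the function $\ell\,p(z)$, where $\ell$ stands for $\ln|\nabla u|$.

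\begin{lemma}\label{le:time}
For every $y\in\overline\Omega$ and $\ell\geq0$ there is $\lambda_{y,\ell}\in C^1[0,T]$ such that
\[
|\lambda_{y,\ell}(t)-\ell p(y,t)|\leq C,\qquad\lambda'_{y,\ell}(t)\leq C\ee^{\ell\theta(y,t)/2},\qquad\int_0^T|\lambda'_{y,\ell}|\,dt\leq C\ee^{\ell/2}.
\]
\end{lemma}

\begin{proof}
We omit $y$ and put $p(t)=p(T)$ for $t>T$, which preserves \eqref{eq:H}. Write $p=\pi+\theta$ with $\pi=\min\{p,p_*\}$. By \eqref{eq:H}, $\pi$ is nonincreasing and
\begin{equation}\label{eq:theta}
\theta(\tau)\leq\theta(t)\left(1+\frac{H}{\ln(\ee+1/(\tau-t))}\right)\qquad\text{for $\tau>t$}.
\end{equation}
Let $a=1/(2p^+)$ and
\[
b(t)=\ee^{-a\ell\theta(t)},\qquad h(t)=\inf_{\tau\geq t}\left(b(\tau)+\tau-t\right).
\]
The function $h(t)+t$ is nondecreasing, and we claim that
\[
\ee^{-H}b\leq h\leq b.
\]
The upper bound follows by taking $\tau=t$. For the lower bound it suffices to consider $0<\tau-t<b(t)$. Then $\ln(\ee+1/(\tau-t))\geq a\ell\theta(t)$, and \eqref{eq:theta} gives $a\ell\theta(\tau)\leq a\ell\theta(t)+H$. That is, $b(\tau)\geq\ee^{-H}b(t)$.

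Let $\tilde h$ and $\tilde\pi$ be mollifications of $h$ and $\pi$ that use only values at later times. Then $\tilde h'\geq-1$ and $\tilde\pi'\leq0$. Since $p$ is uniformly continuous, we can take the radius of mollification so small that
\[
\tfrac12\ee^{-H}b\leq\tilde h\leq2b,\qquad\ell|\tilde\pi-\pi|\leq1.
\]
Set $\lambda_{y,\ell}=\ell\tilde\pi-a^{-1}\ln\tilde h$. The difference
\[
\lambda_{y,\ell}-\ell p=\ell(\tilde\pi-\pi)-a^{-1}\ln(\tilde h/b)
\]
is bounded by $C$, and $\lambda'_{y,\ell}\leq1/(a\tilde h)\leq C\ee^{a\ell\theta}$. As $a\leq\frac12$ and $a\theta\leq\frac12$, this proves the second inequality and also gives
\[
\int_0^T|\lambda'_{y,\ell}|\,dt=2\int_0^T(\lambda'_{y,\ell})_+\,dt+\lambda_{y,\ell}(0)-\lambda_{y,\ell}(T)\leq C\ee^{\ell/2}+C(1+\ell).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:lambda}
There are $\lambda=\lambda(z,\ell)\in C^1(\overline Q_T\times\mathbb R)$, a constant $\ell_0\geq1$ depending on \textbf{data}, and a function $k\geq0$ with $\|k\|_{1,Q_T}\leq C$, such that
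\begin{equation}\label{eq:lam1}
|\lambda-\ell p|\leq C,\qquad|\partial_\ell\lambda-p|\leq\frac{p^--1}2,\qquad|\nabla_x\lambda|\leq C(1+|\ell|)^{1/\alpha},
\end{equation}
\begin{equation}\label{eq:lam2}
\partial_t\lambda\leq C\ee^{\ell_+\theta(z)/2}+k(z)\,\ee^{-\ell}\,\mathbf 1_{\{\ell\leq\ell_0\}}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Smoothing in $x$.} Fix $\ell\geq0$ and let $\rho=(1+\ell)^{-1/\alpha}$. Take a finite smooth partition of unity $\{\zeta_i\}$ on $\overline\Omega$ with $\operatorname{supp}\zeta_i\subset B_\rho(y_i)$, $y_i\in\overline\Omega$, and $\sum_i|\nabla\zeta_i|\leq C/\rho$. Set
\[
\Lambda_\ell(x,t)=\sum_i\zeta_i(x)\lambda_{y_i,\ell}(t).
\]
By \eqref{eq:Morrey}, $\ell|p(x,t)-p(y_i,t)|\leq C$ whenever $x\in\overline\Omega\cap\operatorname{supp}\zeta_i$. Also, $\nabla\Lambda_\ell=\sum_i(\lambda_{y_i,\ell}-\ell p)\nabla\zeta_i$. Lemma \ref{le:time} therefore gives
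\[
|\Lambda_\ell-\ell p|\leq C_1,\quad|\nabla\Lambda_\ell|\leq C(1+\ell)^{1/\alpha},\quad\partial_t\Lambda_\ell\leq C\ee^{\ell\theta/2},\quad\int_0^T|\partial_t\Lambda_\ell|\,dt\leq C\ee^{\ell/2},
\]
with constants independent of $\ell$. For $\ell<0$ put $\Lambda_\ell=-\Lambda_{-\ell}$.

\emph{Smoothing in $\ell$.} Let $\chi$ be the convolution of three copies of $\mathbf 1_{[-1/2,1/2]}$. This is a $C^1$ function supported in $[-\frac32,\frac32]$, and
\[
0\leq\chi\leq1,\qquad|\chi'|\leq1,\qquad\sum_{j\in\mathbb Z}\chi(\sigma-j)=1,\qquad\sum_{j\in\mathbb Z}j\chi(\sigma-j)=\sigma.
\]
Take $\ell_0=\max\{1,6C_1/(p^--1)\}$ and define
\[
\lambda(z,\ell)=\sum_{j\in\mathbb Z}\chi\left(\frac\ell{\ell_0}-j\right)\Lambda_{j\ell_0}(z)=\ell p(z)+\sum_{j\in\mathbb Z}\chi\left(\frac\ell{\ell_0}-j\right)\left(\Lambda_{j\ell_0}(z)-j\ell_0p(z)\right).
\]
Only the indices with $|\ell-j\ell_0|<\frac32\ell_0$ contribute, and there are at most three of them. Hence $|\lambda-\ell p|\leq C_1$ and $|\partial_\ell\lambda-p|\leq3C_1/\ell_0$, and \eqref{eq:lam1} follows.

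The terms with $j\geq0$ contribute at most $C\ee^{\ell_+\theta/2}$ to $\partial_t\lambda$. If an index $j<0$ contributes, then $\ell\leq\ell_0$ and $1\leq\ee^{3\ell_0/2}\ee^{j\ell_0-\ell}$. This proves \eqref{eq:lam2} with
\[
k=\ee^{3\ell_0/2}\sum_{j<0}\ee^{j\ell_0}|\partial_t\Lambda_{j\ell_0}|.
\]
Finally, $\int_0^Tk(x,t)\,dt\leq C\sum_{j<0}\ee^{j\ell_0/2}\leq C$ for every $x$.
\end{proof}

\subsection{The test field and its potential}
Define
\[
\cG_\epsilon(z,\xi)=\ee^{\lambda(z,\ln\mu)}\mu^{-2}\xi,\qquad\Phi_\epsilon(z,\xi)=\int_0^{|\xi|}\ee^{\lambda(z,\ln\mu(\sigma))}\mu(\sigma)^{-2}\sigma\,d\sigma.
\]
Both functions are of class $C^1$, and $\nabla_\xi\Phi_\epsilon=\cG_\epsilon$. By \eqref{eq:lam1},
\begin{equation}\label{eq:g}
\cG_\epsilon=g\,\cF_\epsilon,\qquad c\leq g=\ee^{\lambda(z,\ln\mu)-p\ln\mu}\leq C.
\end{equation}

\begin{lemma}\label{le:Phi}
If $\epsilon\leq\frac12\ee^{-\ell_0}$, then
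\begin{equation}\label{eq:Phi}
c\,\cE_\epsilon\leq\Phi_\epsilon\leq C\cE_\epsilon,\qquad\partial_t\Phi_\epsilon\leq C\max\{1,\mu\}^{\theta/2}\cE_\epsilon+Ck.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\sigma(\mu^{p-2}\sigma^2)=(2+(p-2)\kappa)\mu^{p-2}\sigma$, and the factor in parentheses lies in $[1,\overline p]$. So $\int_0^{|\xi|}\mu^{p-2}\sigma\,d\sigma$ is comparable with $\cE_\epsilon$, and the first assertion follows from \eqref{eq:g}. By \eqref{eq:lam2}, \eqref{eq:g} and the monotonicity of $\mu$,
\[
\partial_t\Phi_\epsilon\leq C\max\{1,\mu(|\xi|)\}^{\theta/2}\cE_\epsilon+Ck\int_{\{\mu(\sigma)\leq\ee^{\ell_0}\}}\mu^{p-3}\sigma\,d\sigma.
\]
On the set of integration, \eqref{eq:mu} and the bound on $\epsilon$ give $\sigma\leq\sqrt2\mu\leq\sqrt2\ee^{\ell_0}$. There $\mu^{p-3}\sigma\leq C(1+\sigma^{\underline p-2})$. Since $\underline p>1$, the last integral is bounded by $C$.
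\end{proof}

\subsection{Integral inequalities}

\begin{lemma}\label{le:key}
Let $\epsilon\leq\frac12\ee^{-\ell_0}$, $t\in[0,T]$ and $v\in W^{2,2}(\omega)\cap W_0^{1,2}(\omega)$. Put
\[
X=\cF_\epsilon(z,\nabla v),\qquad Y=\cG_\epsilon(z,\nabla v),\qquad E=\int_\omega\cE_\epsilon(z,\nabla v)\,dx.
\]
Then, for every $\delta>0$,
\begin{align}
\int_\omega\dv X\dv Y\,dx&\geq c\|X\|_{1,2}^2-C(1+E)^2,\label{eq:k1}\\
\|\dv Y\|_{2,\omega}^2&\leq C\|X\|_{1,2}^2+C(1+E)^2,\label{eq:k2}\\
\|X\|_{2,\omega}^2+\int_\omega(\partial_t\Phi_\epsilon)(z,\nabla v)\,dx&\leq\delta\|X\|_{1,2}^2+C_\delta(1+E)^2+C\|k(\cdot,t)\|_{1,\Omega}.\label{eq:k3}
\end{align}
Inequality \eqref{eq:k3} also holds for each of the two terms on its left-hand side separately. The constants do not depend on $\epsilon$ or $\omega$.
\end{lemma}

\begin{proof}
Let $\cR=(1+|\nabla p|)(1+|X|)^{1+\eta}$. By \eqref{eq:coerc}, $\|X\|_{1,\omega}^{\overline p'}\leq C(1+E)$. Lemma \ref{le:interp} thus gives
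\begin{equation}\label{eq:R}
\|X\|_{2,\omega}^2\leq\|\cR\|_{2,\omega}^2\leq\delta\|X\|_{1,2}^2+C_\delta(1+E)^2.
\end{equation}
Considering $|\nabla v|\leq1$ and $|\nabla v|\geq1$ separately in \eqref{eq:Fbounds}, we see that
\[
(1+|\ln\mu|)^{1/\alpha}|X|\leq C(1+|X|)^{1+\eta}.
\]
Hence \eqref{eq:DX}, the chain rule for $Y$, and \eqref{eq:lam1} yield
\[
DX=\mu^{p-2}A\,D^2v+R_1,\qquad DY=g\,\mu^{p-2}B\,D^2v+R_2,\qquad|R_1|+|R_2|\leq C\cR,
\]
where
\[
B=I+(\partial_\ell\lambda-2)\kappa\,\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}.
\]
The eigenvalues of $B$ lie between $1$ and $\partial_\ell\lambda-1$. By \eqref{eq:lam1}, they are bounded above and away from zero. For every symmetric matrix $S$,
\begin{equation}\label{eq:matrix}
\tr(ASBS)=\left|B^{1/2}SA^{1/2}\right|^2\geq c|S|^2.
\end{equation}
Taking $S=\mu^{p-2}D^2v$ and using \eqref{eq:g} and Young's inequality, we obtain
\[
\tr(DX\,DY)\geq c|DX|^2-C\cR^2,\qquad|DY|\leq C(|DX|+\cR).
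\]
Now \eqref{eq:k2} follows from \eqref{eq:R}, and \eqref{eq:k1} follows from \eqref{eq:Green} and \eqref{eq:R}.

In view of \eqref{eq:Phi} and \eqref{eq:R}, it remains to estimate the integral of $\mu^{\theta/2}\cE_\epsilon$ over the set $U=\{\mu>1,\ p>p_*\}$. Let
\[
\beta=\frac{p_*}{N\max\{p_*,p^-\}}.
\]
Then $\beta\leq\frac1N$ and $\beta<\frac12$, because $p_*=1<p^-$ when $N=2$. On $U$ we have $\mu^p\leq\cE_\epsilon$. Since $\frac{2-p_*}2=\frac{p_*}N\leq\beta p$ there,
\[
\mu^{\theta/2}\cE_\epsilon=\cE_\epsilon^{1/2}|X|\,\mu^{\frac{2-p_*}2}\leq\cE_\epsilon^{\frac12+\beta}|X|\qquad\text{on $U$}.
\]
For $\frac1r=\frac12-\beta$ we have $W^{1,2}(\omega)\subset L^r(\omega)$. Therefore
\[
\int_U\mu^{\theta/2}\cE_\epsilon\,dx\leq E^{\frac12+\beta}\|X\|_{r,\omega}\leq C(1+E)\|X\|_{1,2}.
\]
Young's inequality completes the proof.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

\begin{lemma}\label{le:source}
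There is $\epsilon_0\in(0,\frac12\ee^{-\ell_0}]$, depending on \textbf{data}, such that for $\epsilon\leq\epsilon_0$, in the notation of Lemma \ref{le:key},
\begin{align}
\int_\omega|F_\epsilon(z,v,\nabla v)||v|\,dx&\leq\tfrac12E+C\left(1+\|v\|_{2,\omega}^2\right),\label{eq:s1}\\
\|F_\epsilon(z,v,\nabla v)\|_{2,\omega}^2&\leq C\left(1+\|v\|_{2,\omega}^2+\|X\|_{2,\omega}^2\right).\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
Write $s=|\nabla v|$. By the choice of the truncation level,
\[
|F_\epsilon|\leq C\left(1+|v|+[|v|]^{q-1}+[s]^{q-1}\right).
\]
For $\gamma>0$, the convex function $\sigma\mapsto\int_0^\sigma[\tau]^\gamma d\tau$ lies between $[\sigma]^\gamma\sigma/(\gamma+1)$ and $[\sigma]^\gamma\sigma$. Jensen's inequality, applied to $|v|\leq\int|\partial_{x_1}v|\,dx_1$, therefore gives
\begin{equation}\label{eq:Poincare}
\int_\omega[|v|]^\gamma|v|\,dx\leq C(\gamma,\Omega)\int_\omega[s]^\gamma s\,dx.
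\end{equation}
Since $[s]^{q-1}|v|\leq[s]^{q-1}s+[|v|]^{q-1}|v|$, it follows that
\[
\int_\omega|F_\epsilon||v|\,dx\leq C\left(1+\|v\|_{2,\omega}^2\right)+C\int_\omega[s]^{q-1}s\,dx.
\]
For $s\geq1$, \eqref{eq:mu} and \eqref{eq:Fbounds} give $\cE_\epsilon\geq c[s]^{p^--1}s$. Hence, for any $n\in[1,1/\epsilon]$,
\[
[s]^{q-1}s\leq n^q+Cn^{q-p^-}\cE_\epsilon.
\]
Fixing a large $n$ and taking $\epsilon_0\leq1/n$, we obtain \eqref{eq:s1}.

Next, $[s]^{q-1}\leq C(1+|X|)$ by \eqref{eq:mu} and \eqref{eq:Fbounds}. If $q\leq2$, then $[|v|]^{q-1}\leq1+|v|$, and \eqref{eq:s2} follows. If $q>2$, we use \eqref{eq:Poincare} with $\gamma=2q-3$ and the inequality $|X|^2\geq\mu^{2p-3}s$ for $s\geq1$:
\[
\int_\omega[|v|]^{2q-2}dx\leq C\int_\omega[s]^{2q-3}s\,dx\leq C\left(1+\|X\|_{2,\omega}^2\right).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:apriori}
Let $\epsilon\leq\epsilon_0$ and let $u\in\mathcal X$ solve \eqref{eq:regul}. Define $X(t)$, $Y(t)$, $E(t)$ as in Lemma \ref{le:key} with $v=u(t)$. Then
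\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\left(\|u\|_{2,\omega}^2+E\right)+\int_0^T\left(\|X\|_{1,2}^2+\|u_t\|_{2,\omega}^2+\|F_\epsilon(z,u,\nabla u)\|_{2,\omega}^2\right)dt\leq M,
\end{equation}
where $M$ depends only on \textbf{data} and on upper bounds for $\|f\|_{2,Q_T}$, $\|v_0\|_{2,\omega}$ and $E(0)$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:regul} by $u$. By \eqref{eq:s1} and Gronwall's lemma,
\begin{equation}\label{eq:first}
\sup_{[0,T]}\|u\|_{2,\omega}^2+\int_0^TE\,dt\leq C\left(1+\|v_0\|_{2,\omega}^2+\|f\|_{2,Q_T}^2\right).
\end{equation}

Let $J(t)=\int_\omega\Phi_\epsilon(z,\nabla u)\,dx$. We claim that $J$ is absolutely continuous and
\begin{equation}\label{eq:chain}
J'=-\int_\omega u_t\dv Y\,dx+\int_\omega(\partial_t\Phi_\epsilon)(z,\nabla u)\,dx.
\end{equation}
For functions in $C^1([0,T];W^{2,2}(\omega)\cap W_0^{1,2}(\omega))$ this is an integration by parts. Take a sequence $u_n$ of such functions converging to $u$ in $\mathcal X$, and hence in $C^0([0,T];W_0^{1,2}(\omega))$. For fixed $\epsilon$,
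\[
|\Phi_\epsilon|+|\partial_t\Phi_\epsilon|+|\nabla_x\cG_\epsilon|^2\leq C(\epsilon,p)|\xi|^2,\qquad|D_\xi\cG_\epsilon|\leq C(\epsilon,p).
\]
So $\dv\cG_\epsilon(z,\nabla u_n)\rightharpoonup\dv Y$ weakly in $L^2(\omega\times(0,T))$, while $\partial_tu_n\to u_t$ strongly. All terms in the integrated form of \eqref{eq:chain} pass to the limit, and the claim follows.

Substituting the equation into \eqref{eq:chain}, we find
\[
J'+\int_\omega\dv X\dv Y\,dx=-\int_\omega(f+F_\epsilon)\dv Y\,dx+\int_\omega\partial_t\Phi_\epsilon\,dx.
\]
We apply \eqref{eq:k1} on the left. On the right we use Young's inequality, \eqref{eq:k2}, \eqref{eq:s2}, and then \eqref{eq:k3} with a small $\delta$. This gives
\[
J'+c\|X\|_{1,2}^2\leq C(1+E)^2+C\left(\|f\|_{2,\Omega}^2+\|u\|_{2,\omega}^2+\|k\|_{1,\Omega}\right).
\]
By \eqref{eq:Phi}, $J$ and $E$ are comparable, so $(1+E)^2\leq C(1+E)(1+J)$. The coefficient $1+E$ is bounded in $L^1(0,T)$ by \eqref{eq:first}. Gronwall's lemma now bounds $\sup J$, and integration in $t$ bounds $\int_0^T\|X\|_{1,2}^2\,dt$. The estimates for $F_\epsilon$ and $u_t$ follow from \eqref{eq:s2} and the equation.
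\end{proof}

\section{Existence and regularity of strong solutions}\label{sec:limit}
We prove Theorems \ref{th:exist} and \ref{th:flux} together.

\subsection{Convergence of the approximations}
Choose $u_{0m}\in C_0^\infty(\Omega)$ with $u_{0m}\to u_0$ in $\V_0$. After passing to a subsequence of the domains, $\operatorname{supp}u_{0m}\subset\Omega_m$. Choose $\epsilon_m\to0$ with $\epsilon_m\leq\epsilon_0$ and $|\nabla u_{0m}|\leq1/\epsilon_m$. By \eqref{eq:mu},
\[
\cE_{\epsilon_m}((x,0),\nabla u_{0m})\leq C\left(1+|\nabla u_{0m}|^{p(x,0)}\right).
\]
Let $u_m$ solve \eqref{eq:regul} with $\omega=\Omega_m$, $\epsilon=\epsilon_m$ and $v_0=u_{0m}$. Extend it by zero to $Q_T$, and put $X_m=\cF_{\epsilon_m}(z,\nabla u_m)$. Estimate \eqref{eq:apriori} holds uniformly in $m$.

By \eqref{eq:coerc}, the functions $u_m(t)$ are bounded in $W_0^{1,\underline p}(\Omega)$ uniformly in $m$ and $t$. The sequence $u_m$ is also bounded in $W^{1,2}(0,T;L^2(\Omega))$. By the Arzel\`a--Ascoli theorem, along a subsequence,
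\[
u_m\to u\quad\text{in $C^0([0,T];L^1(\Omega))$},\qquad u_m\rightharpoonup u\quad\text{in $W^{1,2}(0,T;L^2(\Omega))$}.
\]
Moreover, $u(0)=u_0$ and $\nabla u_m(t)\rightharpoonup\nabla u(t)$ in $L^{\underline p}(\Omega)^N$ for every $t$.

\begin{lemma}\label{le:conv}
$\nabla u_m\to\nabla u$ in $L^1(Q_T)^N$.
\end{lemma}

\begin{proof}
The functions $d_m(t)=\|\nabla u_m(t)-\nabla u(t)\|_{1,\Omega}$ are uniformly bounded. For $n\in\mathbb N$ let
\[
I_{m,n}=\left\{t\in(0,T):\ \|X_m(t)\|_{W^{1,2}(\Omega_m)}\leq n\right\}.
\]
The complement of $I_{m,n}$ has measure at most $M/n^2$. By dominated convergence, it is enough to show that $d_m(t)\mathbf 1_{I_{m,n}}(t)\to0$ for fixed $t$ and $n$.

Consider any subsequence along which $t\in I_{m,n}$. By Rellich's theorem, $X_m(t)$ converges a.e. in $\Omega$ along a further subsequence. At a point of convergence, $\nabla u_m$ is bounded by \eqref{eq:Fbounds}. All its cluster points have the same image under the injective map $\cF(z,\cdot)$, so $\nabla u_m$ converges at that point. By Vitali's theorem $\nabla u_m(t)$ converges in $L^1(\Omega)^N$, and the limit must be $\nabla u(t)$. Thus $d_m(t)\to0$ along the further subsequence, which proves the assertion.
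\end{proof}

\subsection{The limit problem}
We may now assume that $u_m\to u$ and $\nabla u_m\to\nabla u$ a.e. in $Q_T$. Then
\[
X_m\to X:=\cF(z,\nabla u),\qquad F_{\epsilon_m}(z,u_m,\nabla u_m)\mathbf 1_{\Omega_m}\to F(z,u,\nabla u)
\]
a.e. and, by \eqref{eq:apriori}, weakly in $L^2(Q_T)$. Testing with functions from $C_0^\infty(Q_T)$, we see that the bounded sequence $\mathbf 1_{\Omega_m}DX_m$ converges weakly in $L^2(Q_T)$ to $DX$. This gives the estimate of Theorem \ref{th:flux}, and shows that the equation in \eqref{eq:main} holds a.e. in $Q_T$. Estimate \eqref{eq:est} follows from weak lower semicontinuity and Fatou's lemma.

For a.e. $t$ we have $X(t)\in L^{p'(\cdot,t)}(\Omega)^N$ and $\dv X(t)\in L^2(\Omega)$. By density,
\[
\int_\Omega X\cdot\nabla\phi\,dx=-\int_\Omega\phi\dv X\,dx\qquad\forall\phi\in\V_t.
\]
Hence \eqref{eq:def} holds, and $u$ is a strong solution.

\subsection{Higher integrability}
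Here the constants may depend on $M$. We have
\[
|\nabla u|^{2(p-1)+\frac{2p}N}=|X|^2\left(|\nabla u|^p\right)^{\frac2N},\qquad|X|^{p'}=|\nabla u|^p.
\]
If $N\geq3$, the inequalities of H\"older and Sobolev together with \eqref{eq:est} give, for a.e. $t$,
\begin{equation}\label{eq:slice}
\int_\Omega|\nabla u|^{2(p-1)+\frac{2p}N}\,dx\leq C\left(1+\|X\|_{W^{1,2}(\Omega)}^2\right).
\end{equation}
If $N=2$, let $w=(1+|X|)^{1+p'/2}$. The integrand in \eqref{eq:slice} is at most $w^2$, and
\[
w+|\nabla w|\leq C(1+|X|)^{p'/2}\left(|DX|+(1+|\nabla p|)(1+|X|)^{1+\eta}\right).
\]
By \eqref{eq:est}, the factor $(1+|X|)^{p'/2}$ is bounded in $L^2(\Omega)$ and $X$ is bounded in $L^1(\Omega)^N$. The embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$, the Cauchy--Schwarz inequality and Lemma \ref{le:interp} give $\|w\|_{2,\Omega}\leq C(1+\|X\|_{W^{1,2}(\Omega)})$. So \eqref{eq:slice} holds in this case too. Integrating \eqref{eq:slice} in $t$ and using \eqref{eq:est}, we obtain \eqref{eq:high}. \qed

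\section{Optimality of the assumptions: proofs of Theorems \ref{th:iff}--\ref{th:sharp}}\label{sec:sharp}
Condition \eqref{eq:H} is no longer assumed.

\subsection{Oscillating initial data}
The next lemma provides data of bounded energy with the following feature: every function close to them in $L^2(\Omega)$ has a large energy once the exponent has increased.

\begin{lemma}\label{le:packet}
Assume \eqref{eq:p}. There are $R_0\in(0,1)$ and $C_0\geq1$ with the following property. Let $x_0\in\overline\Omega$, $t_0\in[0,T)$, and
\[
P(t)=p(x_0,t),\qquad\varkappa=1+\frac N2-\frac N{P(t_0)}=\frac{(N+2)(P(t_0)-p_*)}{2P(t_0)}.
\]
If $0<R\leq R_0$ and $0<m\leq\min\{1,R^\varkappa\}$, then there is $w\in C_0^\infty(\Omega)$ such that
\[
m\leq\|w\|_{2,\Omega}\leq2m,\qquad\|w\|_{\V_{t_0}}\leq C_0,
\]
and, for every $t\in[0,T]$ and every $v\in\V_t$ with $\|v-w\|_{2,\Omega}\leq m/2$,
\begin{equation}\label{eq:packet}
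(P(t)-P(t_0))_+\ln\frac1R\leq C_0\ln\left(2+\|\nabla v\|_{p(\cdot,t),\Omega}\right).
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is Lipschitz, for $R\leq R_0$ the set $\Omega\cap B_{CR}(x_0)$ contains an open cube $\mathcal Q$ of side $R$ with edges parallel to the axes. By \eqref{eq:Morrey}, $|p(x,t)-P(t)|\ln(1/R)\leq C$ in $\mathcal Q$. Hence
\begin{equation}\label{eq:ind}
\|\mathbf 1_{\mathcal Q}\|_{p(\cdot,t),\Omega}\leq CR^{N/P(t)},\qquad\|\mathbf 1_{\mathcal Q}\|_{p'(\cdot,t),\Omega}\leq CR^{N-N/P(t)}.
\end{equation}
Fix $\varphi\in C_0^\infty((0,1)^N)$ with $\|\partial_{x_1}\varphi\|_{2,\mathbb R^N}=1$. Let $n=\lfloor R^\varkappa/m\rfloor\geq1$, $r=R/n$ and $s=R^{-N/P(t_0)}$. Split $\mathcal Q$ into $n^N$ cubes $y_i+(0,r)^N$, and set
\[
\Psi(x)=sr^2\sum_i\varphi\left(\frac{x-y_i}r\right),\qquad w=\partial_{x_1}\Psi.
\]
Then
\[
\|w\|_{2,\Omega}=srR^{N/2}=R^\varkappa/n\in[m,2m].
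\]
Also $|\nabla w|\leq Cs\mathbf 1_{\mathcal Q}$, so \eqref{eq:ind} gives $\|w\|_{\V_{t_0}}\leq C$.

If $\|v-w\|_{2,\Omega}\leq m/2$, then by H\"older's inequality and \eqref{eq:ind}
\[
\tfrac12s^2r^2R^N=\tfrac12\|w\|_{2,\Omega}^2\leq\int_\Omega vw\,dx=-\int_\Omega\Psi\,\partial_{x_1}v\,dx\leq Csr^2R^{N-N/P(t)}\|\nabla v\|_{p(\cdot,t),\Omega}.
\]
Thus $R^{N/P(t)-N/P(t_0)}\leq C\|\nabla v\|_{p(\cdot,t),\Omega}$. Taking logarithms yields \eqref{eq:packet}.
\end{proof}

We shall apply the lemma with $m=C_2\sqrt h$, where $C_2$ is a fixed constant and $h\leq h_0$. The number $h_0$ is taken so small that $m\leq R_0^{1+N/2}$ and $\ln(1/m)\geq\frac14\ln(\ee+1/h)$. There are two cases.

If $\varkappa\leq0$, every $R\leq R_0$ is admissible. If $\varkappa>0$, then $R=m^{1/\varkappa}$ is admissible, because $\varkappa<1+N/2$. In the latter case $\varkappa\leq\frac{N+2}2\theta(x_0,t_0)$. Therefore, in both cases,
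\begin{equation}\label{eq:inf}
\inf\left\{\frac1{\ln(1/R)}:\ R\text{ is admissible}\right\}\leq\frac{2(N+2)\,\theta(x_0,t_0)}{\ln(\ee+1/h)}.
\end{equation}

\subsection{Proof of Theorem \ref{th:iff}}
Suppose that \eqref{eq:H} holds. The exponents $p(x,\min\{t_0+t,T\})$ satisfy \eqref{eq:p} and \eqref{eq:H} in $Q_T$ with the same constants. So \eqref{eq:K} follows from Theorem \ref{th:exist}.

Conversely, assume \eqref{eq:K}. Fix $x_0$ and $t_0$, and let $0<h\leq\min\{h_0,T-t_0\}$ and $m=2C_0K\sqrt h$. For an admissible $R$, take $w$ from Lemma \ref{le:packet}, and let $u$ be the solution with $u(t_0)=w/C_0$. For $t_0<t<t_0+h$,
\[
\|C_0u(t)-w\|_{2,\Omega}\leq C_0K\sqrt h=m/2.
\]
Apply \eqref{eq:packet} to $v=C_0u(t)$. We obtain
\[
(P(t)-P(t_0))_+\ln(1/R)\leq C_0\ln(2+C_0K)
\]
for a.e. $t\in(t_0,t_0+h)$, and by continuity for $t=t_0+h$. By \eqref{eq:inf}, this is \eqref{eq:H} for $t_2-t_1\leq h_0$, with a constant $H_1$ independent of $x_0$ and $t_0$.

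If $t_2-t_1>h_0$, divide $[t_1,t_2]$ into $j\leq1+T/h_0$ intervals of length at most $h_0$. If $p(x,t_1)\leq p_*$, then $p$ does not increase on any of them. Otherwise $\theta$ is multiplied by at most $1+H_1$ on each of them, so that
\[
p(x,t_2)-p(x,t_1)\leq\theta(x,t_2)\leq(1+H_1)^j\theta(x,t_1).
\]
As $\ln(\ee+1/(t_2-t_1))\leq\ln(\ee+1/h_0)$, condition \eqref{eq:H} follows. \qed

\subsection{Proof of Theorem \ref{th:single}}
For $K\in\mathbb N$, let $S_K$ be the set of those $u_0\in\V_0$ whose strong solution satisfies $\|u_t\|_{2,Q_T}\leq K$. These sets cover $\V_0$. They are closed by \eqref{eq:contr} and weak lower semicontinuity of the norm. By Baire's theorem, some $S_K$ contains a closed ball of radius $\rho>0$. By density we may assume that its center $v_*$ belongs to $C_0^\infty(\Omega)$. Below, the constants may depend on $K$, $\rho$ and $v_*$.

Let $b=\rho/C_0$ and $m=2K\sqrt h/b$, where $h\leq h_0\leq T$. Take $w$ from Lemma \ref{le:packet} with $t_0=0$, any $x_0\in\overline\Omega$, and an admissible $R$. Let $u$ be the solution with $u_0=v_*+bw\in S_K$. For $t\leq h$, the function $v(t)=(u(t)-v_*)/b$ satisfies
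\[
\|v(t)-w\|_{2,\Omega}\leq m/2,\qquad\|u(t)-v_*\|_{2,\Omega}\leq5K\sqrt h.
\]
Put $E(t)=\int_\Omega|\nabla u|^p\,dx$, and test \eqref{eq:def} with $(u-v_*)\mathbf 1_{\{t<h\}}$. By Young's inequality,
\[
\int_0^hE\,dt\leq\int_0^h\!\!\int_\Omega|\nabla u|^{p-1}|\nabla v_*|\,dx\,dt+5K^2h\leq\frac12\int_0^hE\,dt+Ch.
\]
Thus $\int_0^hE\,dt\leq Ch$. Since $\|\nabla v(t)\|_{p(\cdot,t),\Omega}\leq C(1+E(t))$, averaging \eqref{eq:packet} over $(0,h)$ gives
\[
\ln\frac1R\cdot\frac1h\int_0^h(P(t)-P(0))_+\,dt\leq\frac Ch\int_0^h(1+E)\,dt\leq C.
\]
Together with \eqref{eq:inf}, this proves \eqref{eq:mean}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
(i) Let $\gamma(\sigma)=\exp\left(-1/((\sigma-\frac14)(\frac12-\sigma))\right)$ on $(\frac14,\frac12)$, and $\gamma=0$ elsewhere. Put $\varphi(x)=\int_{|x|}^\infty\gamma\,d\sigma$. Both $\varphi$ and $|\nabla\varphi|^{p-2}\nabla\varphi$ are smooth and vanish for $|x|\geq\frac12$. Fix a nonnegative $\psi\in C_0^\infty(0,1)$, $\psi\not\equiv0$. For $\beta\in(0,1)$ and $s\geq1$ put
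\[
h=\min\{1,T\}\beta^{2/N}s^{p-p^\sharp}\leq T,\qquad r^2=hs^{p-2},\qquad n=\left\lfloor\beta s^{-p}r^{-N}\right\rfloor.
\]
Since $p^\sharp\geq2(p-1)+2p/N$, we have $r^N\leq\beta s^{-p}$. Hence $n\geq1$ and $\beta/2\leq ns^pr^N\leq\beta$.

Choose $n$ nonoverlapping cubes of side $r$, with centers $y_i$, inside a cube of side $2(\beta s^{-p})^{1/N}$. Let
\[
U(x,t)=sr\,\psi(t/h)\sum_{i=1}^n\varphi\left(\frac{x-y_i}r\right).
\]
By scaling, with constants independent of $\beta$ and $s$,
\[
\sup_t\|\nabla U\|_{p,\Omega}^p+\|U_t\|_{2,Q_T}^2+\|\dv\cF(z,\nabla U)\|_{2,Q_T}^2\leq Cns^pr^N\leq C\beta,
\]
\[
\int_{Q_T}|\nabla U|^{p^\sharp}\Theta(|\nabla U|)\,dz\geq c\,\Theta(cs)\,s^{p^\sharp}nr^Nh\geq c'\,\Theta(cs)\,\beta^{1+2/N}.
\]
Fix pairwise disjoint balls $B_j\Subset\Omega$ and take $\beta_j=2^{-j}$. Choose $s_j$ so large that the corresponding function $U_j$ can be placed in $B_j$ and $\Theta(cs_j)\beta_j^{1+2/N}\geq1$. Then $u=\sum_jU_j$ is the strong solution with $u_0=0$ and $f=u_t-\dv\cF(z,\nabla u)\in L^2(Q_T)$. For this solution the integral in question diverges.

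(ii) Fix pairwise disjoint balls $B_j\Subset\Omega$, and in each of them use coordinates centered at its center. Let $\zeta\in C^\infty(\mathbb R)$ satisfy $0\leq\zeta\leq1$, $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. There are $v_j\in C_0^\infty(B_j)$, $s_j\geq\ee$ and $r_j>0$ such that
\[
\|v_j\|_{W^{2,2}(\Omega)}\leq C2^{-j},\qquad\nabla v_j=s_j\vec e_1\ \text{ for $|x|\leq r_j$},\qquad s_j^2r_j^{N-2}\ln^2s_j\geq4^j.
\]
If $N\geq3$, take $v_j=s_jx_1\zeta(|x|/r_j)$ with $s_j^2r_j^{N-2}=4^{-j}$ and $r_j$ small. If $N=2$, take $s_j=\exp(2^j)$ and $v_j=s_jx_1\zeta(3-2\ln|x|/\ln r_j)$. In the latter case $\|D^2v_j\|_{2,\Omega}^2\leq Cs_j^2/|\ln r_j|$, which is small for small $r_j$.

Set
\[
\phi_j=a_j\,\zeta(3|x|/r_j)\sin(n_jx_2/r_j),\qquad n_j=\frac{2^{-j}\ln s_j}{a_j},\qquad p=2+\sum_j\frac{\phi_j}{\ln s_j},
\]
where $a_j\in(0,2^{-j}]$ is so small that $a_j^2s_j^2r_j^{N-2}\leq4^{-j}$ and $n_j\geq10$. The series for $p$ converges uniformly. It also converges in $W^{1,N}(\Omega)$, since $\|\nabla\phi_j\|_{N,\Omega}\leq Ca_jn_j=C2^{-j}\ln s_j$. Moreover, $\frac32\leq p\leq\frac52$.

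The flux of $v_j$ is
\[
X_j=\nabla v_j+s_j(\ee^{\phi_j}-1)\vec e_1\in C_0^\infty(B_j)^N.
\]
We have $\int_\Omega|\nabla v_j|^p\,dx\leq C\|\nabla v_j\|_{2,\Omega}^2\leq C4^{-j}$. Since $|\partial_{x_1}\phi_j|\leq Ca_j/r_j$, also $\|\dv X_j\|_{2,\Omega}\leq C2^{-j}$. On the other hand,
\[
\|DX_j\|_{2,\Omega}^2\geq c\,s_j^2a_j^2n_j^2r_j^{N-2}=c\,4^{-j}s_j^2r_j^{N-2}\ln^2s_j\geq c.
\]
The series $\sum_jX_j$ converges in $L^{p'(\cdot)}(\Omega)^N$, and $\sum_j\dv X_j$ converges in $L^2(\Omega)$. Hence $u=u_0=\sum_jv_j$ is a stationary strong solution with $f=-\sum_j\dv X_j$. Its flux $\sum_jX_j$ does not belong to $W^{1,2}(\Omega)^N$. \qed

\end{document}
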